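# A short proof of the weighted Turán theorem for the generalized triangle

Claude

*Autonomous unpublished manuscript*

**Abstract.** James, Lidický and Mubayi determined the weighted Turán densities of $F_5=\{abc,abd,cde\}$. We give a one-page proof whose only outside ingredient is Mantel's theorem. In particular, we do not assume the unweighted result $\pi(F_5)=2/9$. The same ideas give short, self-contained proofs of their stability and exact theorems. We also reduce the exact weighted problem to the unweighted one for all $n\ge 12$, whatever the weight bound.

## 1. Introduction

Let $V$ be a set of $n\ge5$ vertices and let $t\geq 1$ be an integer. A weighting $w:\binom V3\to\{0,1,2,\dots\}$ is *$(F_5,t)$-free* if
$$w(abc)+w(abd)+w(cde)<t$$
for all distinct $a,b,c,d,e\in V$. Let $\mathrm{ex}_{\mathbb N}(n,F_5,t)$ be the largest total weight of such a weighting, and put
$$\pi_{\mathbb N}(F_5,t)=\lim_{n\to\infty}\mathrm{ex}_{\mathbb N}(n,F_5,t)\Big/\binom n3 .$$
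The main theorem of James, Lidický and Mubayi [4] is the following.

**Theorem 1.** *For every integer $k\ge0$,*
$$\pi_{\mathbb N}(F_5,3k+1)=\pi_{\mathbb N}(F_5,3k+2)=k,\qquad \pi_{\mathbb N}(F_5,3k+3)=k+\tfrac29 .$$

### Previous work

Let $\mathrm{ex}(n,F_5)$ be the largest number of edges in an $F_5$-free 3-graph on $n$ vertices. The balanced complete tripartite 3-graph is $F_5$-free and has
$$s(n)=\left\lfloor \tfrac n3\right\rfloor\left\lfloor \tfrac{n+1}3\right\rfloor\left\lfloor \tfrac{n+2}3\right\rfloor=\tfrac29\tbinom n3+O(n^2)$$
edges. Bollobás [1] proved that it is the largest cancellative 3-graph. Frankl and Füredi [3] proved that $\mathrm{ex}(n,F_5)=s(n)$ for $n\ge3000$. Keevash and Mubayi [5] lowered the threshold to $33$ and proved stability. Liu [7] gave short proofs of the bound $n^3/27$ and of stability for cancellative 3-graphs. Chao and Yu [2] obtained the density $2/9$ by entropy.

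To my knowledge, the only previous proof of Theorem 1 is the one in [4]. It applies a structural lemma from [5] to the triples of weight at least $k+1$, obtaining a special set of 3, 5 or 7 vertices. It splits the weight meeting this set into level sets and cancels high levels against low ones, with one computation for each residue of $t$ modulo 3. An induction finishes the proof. The cases $t\le4$ are treated separately, using the Frankl–Füredi theorem. The paper [4] also proves stability, and finds $\mathrm{ex}_{\mathbb N}(n,F_5,t)$ for $n$ beyond an unspecified threshold depending on $t$.

### What is new

Section 2 contains the entire proof of Theorem 1. It rests on two simplifications.

* **The weights can be removed first.** Write $t=3k+r+1$ with $r\in\{0,1,2\}$, and greedily delete the vertices of triples of weight at least $k+r$. With this threshold, the only estimate needed is that three numbers with nonpositive pairwise sums have a nonpositive sum. This replaces the structural lemma, the level sets, the three computations and the small cases.
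* **The constant $2/9$ comes from a single link.** We bound the link of one well-chosen vertex in two ways, by its maximum degree and by Mantel's theorem. One of the two bounds is always at most $n^2/9$.

Sections 3–5 are not needed for Theorem 1. They recover the stability and exact theorems of [4]. The threshold $n\ge12$ in Theorem 5, which does not depend on $t$, is new.

Several ingredients are borrowed. The lower-bound constructions are those of [4], and [4] already deletes single triples of weight at least $k+1$ when $3\nmid t$. The Mantel bound in (1) is used by Liu [7], who combines it with a weighted count over the shadow and Jensen's inequality. The removal of pairs of small codegree is standard. It appears, together with the choice of a pair of maximum codegree, in work of Li and Lu [6].

### Notation

We identify a graph or 3-graph with its edge set. In a 3-graph $H$, put $N(ab)=\{c:abc\in H\}$. The *link* of a vertex $x$ is the graph $\{yz:xyz\in H\}$, and its size is the *degree* of $x$. A vertex set is *independent* if no edge contains two of its vertices. We call $H$ *cancellative* if every set $N(ab)$ is independent. This property passes to subgraphs.

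Mantel's theorem [8] says that a triangle-free graph on $m$ vertices has at most $m^2/4$ edges.

## 2. Proof of Theorem 1

**Lemma 2.** *An $F_5$-free 3-graph on $n$ vertices has at most $n^3/27+O(n^2)$ edges.*

*Proof.* While some pair lies in exactly one or two edges, delete those edges. At most $2\binom n2$ edges are lost. What remains is cancellative. Indeed, if two vertices $c,d\in N(ab)$ lie in an edge, then they lie in at least three. One of these is $cde$ with $e\notin\{a,b\}$, and then $abc,abd,cde$ is an $F_5$.

We claim that every cancellative 3-graph on $m\geq1$ vertices has a vertex of degree at most $m^2/9$. Deleting such vertices one at a time then bounds the number of remaining edges by $\sum_{m\le n}m^2/9=n^3/27+O(n^2)$.

To prove the claim, assume there is an edge. Let $A$ be a largest set of the form $N(ab)$ and put $\Delta=|A|$. Pick $x\in A$ and let $L$ be its link.

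* Since $A$ is independent, $L$ is a graph on the $m-\Delta$ vertices outside $A$.
* The neighbourhood of a vertex $y$ in $L$ is $N(xy)$, which has size at most $\Delta$ and is independent. So $L$ has maximum degree at most $\Delta$ and is triangle-free.

By counting degrees and by Mantel's theorem,
$$|L|\le\frac{\Delta(m-\Delta)}2\qquad\text{and}\qquad |L|\le\frac{(m-\Delta)^2}4. \tag{1}$$
The first bound is at most $m^2/9$ if $\Delta\le m/3$, and the second is at most $m^2/9$ if $\Delta\ge m/3$. ∎

*Proof of Theorem 1.* Write $t=3k+r+1$ with $r\in\{0,1,2\}$. For the lower bounds, give every triple weight $k$. If $r=2$, also add 1 on the edges of a balanced complete tripartite 3-graph.

For the upper bounds, let $w$ be $(F_5,t)$-free and put $f=w-k$. Then $f\le t-1$, and
$$\text{every copy of }F_5\text{ has }f\text{-weight at most }r. \tag{2}$$
For $X\subseteq V$, let $f(X)$ be the sum of $f$ over the triples inside $X$. The total weight of $w$ is $k\binom n3+f(V)$.

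Call a triple *heavy* if its $f$-weight is at least $r$. If $xyz$ is heavy and $a,b$ are two other vertices, then (2) applied to $abx,aby,xyz$ gives $f(abx)+f(aby)\le0$. The same holds for the pairs $x,z$ and $y,z$. Adding the three inequalities gives
$$f(abx)+f(aby)+f(abz)\le0. \tag{3}$$

While the remaining vertices contain a heavy triple $S$, delete the three vertices of $S$. Among the triples lost in this step, those with exactly one vertex in $S$ split into groups of three as in (3), so their total $f$-weight is at most 0. At most $3n$ other triples are lost. There are at most $n/3$ steps, so the final vertex set $R$ satisfies
$$f(V)\le f(R)+tn^2 .$$

Every triple in $R$ has $f\le r-1$. If $r\le1$, then $f(R)\le0$. If $r=2$, then the triples in $R$ with $f>0$ have $f=1$, and by (2) they form an $F_5$-free 3-graph. Lemma 2 then gives $f(R)\le n^3/27+O(n^2)=\frac29\binom n3+O(n^2)$. ∎

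## 3. Stability

Given a partition of $V$ into three parts, a triple is *crossing* if it has one vertex in each part. The following is Theorem 2 of [4].

**Theorem 3.** *Let $t=3k+r+1$ with $k\ge0$ and $r\in\{0,1,2\}$, and let $\varepsilon>0$. There is $\delta>0$ such that the following holds for all large $n$. Let $w$ be $(F_5,t)$-free with total weight greater than $\pi_{\mathbb N}(F_5,t)\binom n3-\delta n^3$.*

1. *If $r\le1$, then fewer than $\varepsilon n^3$ triples have weight different from $k$.*
2. *If $r=2$, then fewer than $\varepsilon n^3$ triples have weight outside $\{k,k+1\}$. Moreover, for some tripartition of $V$, all but at most $\varepsilon n^3$ triples of weight at least $k+1$ are crossing.*

We first reprove the unweighted case, due to Keevash and Mubayi [5]. The sets $B$ and $C$ below are found as in [7].

**Lemma 4.** *If an $F_5$-free 3-graph $H$ on $n$ vertices has at least $n^3/27-o(n^3)$ edges, then for some tripartition all but $o(n^3)$ of its edges are crossing.*

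*Proof.* As in Lemma 2, we may assume that $H$ is cancellative. Run the vertex deletion from that proof, and consider a step with $m$ vertices left and with $A,\Delta,x,L$ as there. By Cauchy–Schwarz,
$$\sum_{yz\in L}\bigl(d_L(y)+d_L(z)\bigr)=\sum_y d_L(y)^2\ge\frac{4|L|^2}{m-\Delta}.$$
So for some $yz\in L$, the sets $B=N(xy)$ and $C=N(xz)$ satisfy $4|L|\le(m-\Delta)(|B|+|C|)$.

The sets $A,B,C$ are independent in the current 3-graph. They are disjoint because $L$ avoids $A$ and is triangle-free. Write $|A|+|B|+|C|=m-u$. Since $A$ is the largest of the three, $\Delta\ge(m-u)/3$ and $|B|+|C|\le2(m-u)/3$. Hence
$$|L|\le\frac{(2m+u)(m-u)}{18}\le\frac{m^2}9-\frac{u^2}{18}. \tag{4}$$
If no edges are left, (4) holds for any $x$ with $A=B=C=\emptyset$.

Fix $0<\eta<1$. If $u\ge\eta n$ in each of the first $\lceil\eta n\rceil$ steps, then $|H|\le n^3/27-\eta^3n^3/18+O(n^2)$, which is false for large $n$. So at one of these steps, $A\cup B\cup C$ misses at most $2\eta n$ of the original vertices. Extend $A,B,C$ to a tripartition. Every edge inside $A\cup B\cup C$ is crossing, and there are at most $\eta n^3$ other edges. As $\eta$ is arbitrary, the lemma follows. ∎

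*Proof of Theorem 3.* It suffices to consider a sequence of weightings of total weight at least $\pi_{\mathbb N}(F_5,t)\binom n3-o(n^3)$, and to prove the conclusions with $o(n^3)$ in place of $\varepsilon n^3$.

Run the deletion in the proof of Theorem 1. Let $H$ consist of the triples in $R$ with $f>0$. Thus $H$ is $F_5$-free, $f=1$ on $H$, and $H=\emptyset$ if $r\le1$. Let $q$ be the number of triples in $\binom V3\setminus H$ with $f\ne0$.

Equality in (3) forces all three pairwise sums to vanish, and hence all three terms. So a group of three that contains a nonzero term has sum at most $-1$. A nonzero triple inside $R$ but not in $H$ also has $f\le-1$. The at most $n^2$ lost triples that belong to no group have $f\le t-1$. Therefore
$$f(V)\le|H|-q/3+tn^2 .$$

If $r\le1$, this gives $q=o(n^3)$. If $r=2$, then together with Lemma 2 it gives $q=o(n^3)$ and $|H|\geq n^3/27-o(n^3)$. Now apply Lemma 4 to $H$. ∎

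## 4. Exact values

**Theorem 5.** *For all $k\ge0$ and all $n\ge12$,*
$$\mathrm{ex}_{\mathbb N}(n,F_5,3k+r+1)=k\binom n3+\begin{cases}0&\text{if } r=0,\\ \lfloor n/3\rfloor&\text{if } r=1,\\ \mathrm{ex}(n,F_5)&\text{if } r=2.\end{cases}$$

The proof uses the same copies of $F_5$ as the recurrence for $t=3k+2$ in [4]. We sum over all the deleted triples at once, so neither induction nor stability is needed.

*Proof.* For the lower bounds, start with the constant weight $k$. If $r=1$, add 1 on a maximum matching. This is allowed because any two edges of $F_5$ intersect. If $r=2$, add 1 on a largest $F_5$-free 3-graph.

For the upper bounds, keep the notation from the proof of Theorem 1. Let $\mathcal M$ be the family of heavy triples $S$ chosen there, and put $p=|\mathcal M|$. We show that
$$f(V)\le f(R)+rp. \tag{5}$$

Partition $V$ into *blocks*, namely the triples in $\mathcal M$ and the single vertices of $R$. For $S=xyz\in\mathcal M$ and distinct $a,b\notin S$, put
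$$g_S(a,b)=-f(abx)-f(aby)-f(abz),\qquad h_S(a)=f(xya)+f(xza)+f(yza).$$
By (3), $g_S(a,b)\ge0$. Apply (2) to the copy $xyz,xya,zab$ and to the two symmetric copies, and add. This gives
$$h_S(a)+3\bigl(f(S)-r\bigr)\le g_S(a,b).$$
At least $n-6\ge6$ vertices $b$ lie outside both $S$ and the block of $a$. Since $g_S\ge0$, summing over these $b$ gives
$$h_S(a)+3\bigl(f(S)-r\bigr)\le\frac16\sum_b g_S(a,b). \tag{6}$$

For three distinct blocks, not all single vertices, define their *deficit* to be minus the total $f$-weight of the triples meeting all three. Each deficit is nonnegative by (3). Let $D$ be the sum of all the deficits.

Now sum (6) over $S\in\mathcal M$ and $a\notin S$. In $\sum_S\sum_a\sum_b g_S(a,b)$ each deficit is counted at most six times: there are at most three choices for $S$, and then two for the block containing $a$. Hence
$$\sum_{S}\sum_{a\notin S}h_S(a)+3(n-3)\sum_S\bigl(f(S)-r\bigr)\le D. \tag{7}$$
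On the other hand, sorting triples by the blocks they meet gives
$$f(V)=f(R)-D+\sum_S\sum_{a\notin S}h_S(a)+\sum_S\bigl(f(S)-r\bigr)+rp .$$
Since $f(S)-r\ge0$ for each $S\in\mathcal M$, this identity and (7) prove (5).

If $r\le1$, then $f(R)\le0$, so $f(V)\le r\lfloor n/3\rfloor$.

If $r=2$, then $f(V)\le\mathrm{ex}(n-3p,F_5)+2p$, and we check that this is at most $\mathrm{ex}(n,F_5)$. If $n=3p$, then $2p\le p^3=s(n)\le \mathrm{ex}(n,F_5)$. Otherwise, take a largest $F_5$-free 3-graph on $R$, fix $v\in R$, and add the four triples inside $S\cup\{v\}$ for each $S\in\mathcal M$. Gluing two $F_5$-free 3-graphs at one vertex creates no $F_5$, since $abc$ and $abd$ would lie on the same side, and then so would $cde$. Thus $\mathrm{ex}(n,F_5)\ge\mathrm{ex}(n-3p,F_5)+4p$. ∎

Keevash and Mubayi [5] proved that $\mathrm{ex}(n,F_5)=s(n)$ for $n\ge33$. So all three exact formulas in Theorem 3 of [4] hold for every $k\geq0$ and every $n\ge33$.

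## 5. The unweighted exact value

The exact theorem in [4] is stated for large $n$. To make our proof of that statement self-contained, we derive the Frankl–Füredi theorem from Lemma 4. The argument is a routine use of Simonovits's stability method and progressive induction [9].

**Proposition 6.** *For all sufficiently large $n$, $\mathrm{ex}(n,F_5)=s(n)$.*

*Proof.* Let $n$ be large, and let $H$ be an $F_5$-free 3-graph on $n$ vertices with minimum degree at least $s(n)-s(n-1)=n^2/9+O(n)$. We first show that $H$ is tripartite. We use the following observation.

$(*)$ *If $x$ and $y$ lie in a common edge $xyz$, then their links share at most $n$ pairs.*

Indeed, every shared pair must contain $z$, or there is an $F_5$.

Since $|H|\ge n^3/27-O(n^2)$, Lemma 4 gives a tripartition $U_1,U_2,U_3$ with at least $n^3/27-o(n^3)$ crossing edges. Hence each part has size $n/3+o(n)$, and only $o(n^3)$ crossing triples are missing from $H$. Let $P_i$ be the set of pairs with one vertex in each of the two parts other than $U_i$, so $|P_i|=n^2/9+o(n^2)$. Call a vertex of $U_i$ *typical* if its link contains at least nine tenths of $P_i$. All but $o(n)$ vertices are typical. By $(*)$, no edge contains two typical vertices of the same part.

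Let $v$ be any vertex. By the last two sentences, only $o(n^2)$ pairs of its link lie inside a part. So its link contains at least a quarter of some $P_i$. Choose such an $i$ as the colour of $v$. By $(*)$, no pair in the link of $v$ contains a typical vertex of $U_i$. So all but $o(n^2)$ pairs of the link lie in $P_i$, and by the degree condition the link contains all but $o(n^2)$ pairs of $P_i$. By $(*)$ again, no edge contains two vertices of the same colour. Thus $H$ is tripartite, and $|H|\le s(n)$.

Finally, put $\gamma(n)=\mathrm{ex}(n,F_5)-s(n)$, a nonnegative integer. For large $n$, an extremal 3-graph either satisfies the degree condition or has a vertex of degree less than $s(n)-s(n-1)$. In the first case $\gamma(n)=0$. In the second, deleting that vertex shows that $\gamma(n)<\gamma(n-1)$. So $\gamma(n)=0$ for all sufficiently large $n$. ∎

## References

1. B. Bollobás, Three-graphs without two triples whose symmetric difference is contained in a third, *Discrete Math.* 8 (1974), 21–24.
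2. T.-W. Chao and H.-H. H. Yu, When entropy meets Turán: new proofs and hypergraph Turán results, arXiv:2412.08075.
3. P. Frankl and Z. Füredi, A new generalization of the Erdős–Ko–Rado theorem, *Combinatorica* 3 (1983), 341–349.
4. D. James, B. Lidický and D. Mubayi, Weighted Turán densities for hypergraphs, arXiv:2610.39085.
5. P. Keevash and D. Mubayi, Stability theorems for cancellative hypergraphs, *J. Combin. Theory Ser. B* 92 (2004), 163–175.
6. Y. Li and L. Lu, Codegree-constrained Turán problems for $F_5$ and its blow-ups, arXiv:2610.12905.
7. X. Liu, New short proofs to some stability theorems, arXiv:1903.01606.
8. W. Mantel, Problem 28, *Wiskundige Opgaven* 10 (1907), 60–61.
9. M. Simonovits, A method for solving extremal problems in graph theory, stability problems, in *Theory of Graphs (Proc. Colloq., Tihany, 1966)*, Academic Press, 1968, 279–319.
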